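\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mx}{\mathcal{M}_{\max}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\Hs}{H_{\mathrm{spec}}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\begin{document}

\title[Generic maximizing measures without expansiveness]{Entropy of generic maximizing measures for flows without expansiveness}
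\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy of the maximizing measure of a generic continuous function over a flow. Liu, Wang and Wu bounded this entropy for fixed-point free flows with a weak form of expansiveness and an orbit decomposition with sublogarithmic gaps. We show that the entropy of the prefixes and suffixes is by itself a bound: no expansiveness is needed, fixed points are allowed, and the gaps need only be sublinear. The bound and the gap condition are both optimal. For geodesic flows on closed rank one manifolds of nonpositive curvature, the known bound is the entropy of the singular set. We lower it to zero for all real analytic metrics, and for all smooth metrics in dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=(f_t)_{t\in\RR}$ be a continuous flow on a compact metric space $(X,d)$. Write $\MM(X)$ for its space of invariant probability measures with the weak-* topology, and $h_\mu=h_\mu(f_1)$ for the entropy. Give $C(X,\RR)$ the supremum norm, and put
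\[
\Lambda(\ph)=\max_{\mu\in\MM(X)}\int\ph\,d\mu,\qquad
\Mx(\ph)=\Big\{\mu\in\MM(X):\int\ph\,d\mu=\Lambda(\ph)\Big\}.
\]
A basic question of ergodic optimization is how large the entropy of these \emph{maximizing measures} can be when $\ph$ is generic. For $H\ge0$ let
\[
\RRR_H=\{\ph\in C(X,\RR): h_\mu\le H\text{ for all }\mu\in\Mx(\ph)\},
\]
and let $\mathcal U_H$ consist of the $\ph\in\RRR_H$ that have only one maximizing measure.

Liu, Wang and Wu \cite[Theorem A]{LWW} considered flows without fixed points which are either entropy expansive or have obstruction entropy to expansiveness $h^\perp_{\exp}<h_{\rm top}(F)$. They assumed a decomposition $(\PPP,\GGG,\SSS)$ of the orbit segments with $h([\PPP]\cup[\SSS])<h_{\rm top}(F)$, in which $\GGG$ has weak controlled specification at every scale $\eta$, with gap function satisfying $\liminf_{t\to\infty}h_\eta(t)/\log t=0$. They proved that $\RRR_H$ is a dense $G_\delta$ for $H\ge H^\perp$. Here $H^\perp=h([\PPP]\cup[\SSS])$ in the entropy expansive case, and $H^\perp=\max\{h([\PPP]\cup[\SSS]),h^\perp_{\exp}\}$ otherwise. The terminology is recalled in \S2.1.

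\subsection{General results}
Call a decomposition \emph{$\eta$-admissible} if $\GGG$ has weak controlled specification at scale $\eta$ with a gap function satisfying
\begin{equation}\label{gap}
\liminf_{t\to\infty}h_\eta(t)/t=0.
\end{equation}
With the convention $\inf\emptyset=\infty$, define
\[
\Hs=\sup_{\eta>0}\ \inf\{h([\PPP]\cup[\SSS]):(\PPP,\GGG,\SSS)\text{ is $\eta$-admissible}\}.
\]

\begin{thma}\label{A}
For every continuous flow on a compact metric space, all the sets $\RRR_H$ are $G_\delta$, and $\RRR_0\cup\Int\RRR_{\Hs}$ is a dense $G_\delta$. In particular, $\RRR_H$ and $\mathcal U_H$ are dense $G_\delta$ sets for every $H\ge\Hs$.
\end{thma}

In the setting of \cite{LWW} we have $\Hs\le h([\PPP]\cup[\SSS])\le H^\perp$. Thus Theorem \ref{A} removes expansiveness from both the hypothesis and the bound, and replaces $\log t$ by $t$. It permits fixed points, infinite entropy, and decompositions that depend on the scale. It also gives a dichotomy: a generic function either has a maximizing measure of zero entropy, or satisfies the bound $\Hs$ robustly. Neither the bound nor \eqref{gap} can be improved.

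\begin{thma}\label{B}
Let $H,\beta>0$. There are two transitive suspension flows over subshifts, each with a nonempty open set of continuous functions whose unique maximizing measure has entropy $H$, such that:
\begin{enumerate}
\item the first has a decomposition with bounded gaps at every scale and $h([\PPP]\cup[\SSS])=H<h_{\rm top}$;
\item the second has $h_{\rm top}=H$, and the collection of all its orbit segments has weak controlled specification at every scale $\eta$ with gap function $\beta t+C_\eta$.
\end{enumerate}
\end{thma}

\subsection{Application to geodesic flows}
Let $M$ be a closed connected rank one manifold of nonpositive curvature with $\dim M\ge2$, and let $g^t$ be the geodesic flow on $SM$. A vector is \emph{singular} if its geodesic has a nonzero perpendicular parallel Jacobi field, and \emph{regular} otherwise. We write $SM=\Sing\sqcup\Reg$.

In \cite{LWW}, the set $\RRR_H$ is shown to be a dense $G_\delta$ for $H\ge h_{\rm top}(\Sing)$. This threshold can be positive, as in Gromov's three-dimensional example (see \cite{BCFT}) and the analytic examples of \cite{AS}. By Theorem \ref{B}, the decomposition alone cannot give the whole range $H\ge0$. We obtain that range from the geometry.

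\begin{thma}\label{C}
Let $M$ be as above.
\begin{enumerate}
\item Suppose that the metric is real analytic, or that the projection of $\Sing$ is nowhere dense in $M$. Then every ergodic measure is a limit of measures on regular closed geodesics. A generic $\ph\in C(SM,\RR)$ has a unique maximizing measure, which has zero entropy and full support.
\item Suppose that $\dim M\le3$. Then every ergodic measure of positive entropy is a limit of measures on closed geodesics. A generic $\ph\in C(SM,\RR)$ has a unique maximizing measure, which has zero entropy.
\end{enumerate}
\end{thma}

We do not know whether generic zero entropy holds for every smooth rank one metric in dimension at least four. In that generality we only replace $\Sing$ by a subset $\TTT$ of trapped vectors; see \S4.5.

\subsection{Some history}
Generic zero entropy was proved by Br\'emont \cite{Br} and Morris \cite{Mo} for systems with many periodic orbits. Shinoda, Takahasi and Yamamoto \cite{STY} treated subshifts with a decomposition in the sense of Climenhaga and Thompson \cite{CT}, and \cite{LWW} carried this over to flows. We follow the plan of these papers, which is to glue copies of one good segment and then perturb the function.

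That upper semicontinuity of entropy is unnecessary for generic zero entropy of \emph{measures} is known when periodic measures are dense \cite{ABC,CC}. Our entropy at a fixed scale is a variant of the local entropy of \cite{Ro}. Lin, Tian and Yu \cite{LTY} showed that linear gaps can destroy generic zero entropy for subshifts. Theorem \ref{B}(2) is a flow version of their observation.

Coud\`ene and Schapira \cite{CS} approximated measures by closed geodesics on the set of vectors that bound no flat strip, assuming this set is open. They also showed that approximation by regular closed geodesics fails on surfaces with a flat cylinder. Theorem \ref{C} allows flat strips. The holonomy argument ending \S4.3 comes from Ballmann's proof of rank rigidity \cite{Ba85}, and an analytic determinant vanishing on $\Sing$ appears in \cite{LL}. The use of strips of maximal width in \S4.4 is in the spirit of an argument of Cao and Xavier, presented in \cite{CS}.

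\subsection{Organization of the paper}
Section 2 reduces genericity to the construction of suitable invariant sets. Section 3 proves Theorem \ref{A}. Section 4 contains the examples and the results on geodesic flows.

\section{Preliminaries}

\subsection{Orbit decompositions}
Let $d_t(x,y)=\max_{0\le s\le t}d(f_sx,f_sy)$. For a collection $\CCC\subset X\times[0,\infty)$ of orbit segments, let $N_t(\CCC,r)$ be the largest cardinality of an $r$-separated subset of $\CCC_t=\{x:(x,t)\in\CCC\}$ in the metric $d_t$. Put
\begin{gather*}
h(\CCC)=\sup_{r>0}\limsup_{t\to\infty}\tfrac1t\log^+N_t(\CCC,r),\\
[\CCC]=\{(x,n)\in X\times\mathbb N:(f_{-a}x,n+a+b)\in\CCC\text{ for some }a,b\in[0,1]\}.
\end{gather*}
A \emph{decomposition} $(\PPP,\GGG,\SSS)$ assigns to each $(x,t)$ numbers $p,g,s\ge0$ with sum $t$ such that $(x,p)\in\PPP$, $(f_px,g)\in\GGG$ and $(f_{p+g}x,s)\in\SSS$.

The collection $\GGG$ has \emph{weak controlled specification at scale $\eta$}, with nondecreasing gap function $h_\eta$, if the following holds. For any $(x_1,t_1),\dots,(x_n,t_n)\in\GGG$ there are $y\in X$ and $\tau_i\in[0,\max\{h_\eta(t_i),h_\eta(t_{i+1})\}]$ with
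\[
d_{t_i}\big(f_{\sum_{j<i}(t_j+\tau_j)}y,x_i\big)<\eta\qquad(1\le i\le n).
\]

\subsection{Entropy at a fixed scale}
Partitions are finite and Borel. For a partition $\alpha$, let $\partial_r\alpha$ be the closure of the set of points whose closed $r$-ball meets two atoms. If $\mu(\partial\alpha)=0$, then $\mu(\partial_r\alpha)\to0$ as $r\to0$. For every $\mu$ there are partitions of arbitrarily small diameter with $\mu(\partial\alpha)=0$. Define
\[
h^\eps(\mu)=\inf\{h_\mu(f_1,\alpha):\operatorname{diam}\alpha<\eps\}.
\]

\begin{lemma}\label{usc}
Each $h^\eps$ is upper semicontinuous, and $h^\eps(\mu)\uparrow h_\mu$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
The second claim follows from \cite[Theorem 8.3]{Wa}. For the first, fix $\mu$ and $\alpha=\{A_i\}$ of diameter less than $\eps$. Choose compact sets $K_i\subset A_i$ of nearly full total measure, open sets $V_i\supset\overline{A_i}$ of diameter less than $\eps$, and disjoint open sets $B_i$ with $K_i\subset B_i\subset V_i$. We may take all $V_i$ and $B_i$ to have $\mu$-null boundary. The sets
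\[
B_i\cup\Big(V_i\setminus\Big(\bigcup_jB_j\cup\bigcup_{j<i}V_j\Big)\Big)
\]
form a partition $\alpha'$ of diameter less than $\eps$ with null boundary, and $h_\mu(f_1,\alpha')$ is as close to $h_\mu(f_1,\alpha)$ as we wish. The function $\nu\mapsto h_\nu(f_1,\alpha')$ bounds $h^\eps$ from above. It is an infimum of functions continuous at $\mu$, so it is upper semicontinuous at $\mu$.
\end{proof}

\subsection{Some generic results}
If $\ph_n\to\ph$, every limit of $\ph_n$-maximizing measures is $\ph$-maximizing. Hence
\[
O(\VVV)=\{\ph:\Mx(\ph)\subset\VVV\}
\]
is open whenever $\VVV\subset\MM(X)$ is open. By Lemma \ref{usc},
\begin{equation}\label{Gd}
\RRR_H=\bigcap_{k\ge1}O(\{h^{1/k}<H+1/k\})
\end{equation}
is a $G_\delta$. The functions with a unique maximizing measure are the points of Gateaux differentiability of the continuous convex function $\Lambda$. They form a dense $G_\delta$ by Mazur's theorem.

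The next lemma is a variant of \cite[Lemma 2.2]{Mo}.

\begin{lemma}\label{lock}
Let $Y\ne\emptyset$ be compact and invariant, and suppose that $\int\ph\,d\nu>\Lambda(\ph)-\delta$ for all $\nu\in\MM(Y)$. Then there is $\psi$ with $\|\psi-\ph\|\le3\delta$ and $\Mx(\psi)=\MM(Y)$.
\end{lemma}

\begin{proof}
Put $a=\Lambda(\ph)-\delta$ and $\ph_T=\frac1T\int_0^T\ph\circ f_t\,dt$. Limits of long empirical measures are invariant. So for large $T$ we have $\ph_T<a+2\delta$ on $X$ and $\ph_T>a$ on $Y$. Let
\[
\psi=\ph-(\ph_T-a)^+-\min\{\delta,d(\cdot,Y)\}.
\]
For invariant $\nu$, the integral $\int\psi\,d\nu$ equals $\int(\min\{\ph_T,a\}-\min\{\delta,d(\cdot,Y)\})\,d\nu$. This is at most $a$, with equality exactly when $\nu(Y)=1$.
\end{proof}

Call an ergodic measure $\mu$ \emph{approximable} if, for every neighborhood $\VVV$ of $\mu$ and all $\eps,\gamma>0$, there is a compact invariant set $Y\ne\emptyset$ with $\MM(Y)\subset\VVV\cap\{h^\eps<\gamma\}$. An ergodic limit of periodic measures is approximable.

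\begin{proposition}\label{crit}
If every ergodic measure with $h_\mu>H$ is approximable, then $\RRR_0\cup\Int\RRR_H$ is a dense $G_\delta$.
\end{proposition}

\begin{proof}
Let $O_k=O(\{h^{1/k}<1/k\})$. If $\ph\notin\RRR_H$, ergodic decomposition gives an ergodic $\mu\in\Mx(\ph)$ with $h_\mu>H$. Apply approximability with $\VVV=\{\nu:\int\ph\,d\nu>\Lambda(\ph)-\delta\}$, and then Lemma \ref{lock}. As $\delta$ is arbitrary, $\ph\in\overline{O_k}$. Hence $\overline{O_k}$ contains the complement of $\Int\RRR_H$, and the open set $O_k\cup\Int\RRR_H$ is dense. Intersect over $k$ and use \eqref{Gd}.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{General setup}
We first show that typical orbits have prefixes and suffixes of bounded length.

\begin{lemma}\label{short}
Let $\mu$ be ergodic, and let $\CCC\subset X\times\mathbb N$ satisfy $h(\CCC)<h_\mu$. There are an integer $N$ and a Borel set $B$ with $\mu(B)>3/4$ such that $(x,n)\notin\CCC$ and $(f_{-n}x,n)\notin\CCC$ for all $x\in B$ and $n\ge N$.
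\end{lemma}

\begin{proof}
Choose $\theta\in(0,1]$ such that $T=f_\theta$ is ergodic, which excludes only countably many values \cite{PS}. Since $h_\mu(T)=\theta h_\mu$, there is a partition $\alpha$ with null boundary and
\[
a:=h_\mu(T,\alpha)=\theta h(\CCC)+3\gamma,\qquad\gamma>0.
\]
Take $\kappa>0$ so small that Hamming balls of radius $\kappa m$ in the set of $\alpha$-names of length $m$ have at most $e^{\gamma m}$ elements. Take $r>0$ with $\mu(\partial_r\alpha)<\kappa$.

Write $m=\lfloor n/\theta\rfloor$. Let $E_n$ be the set of $x$ whose atom in $\bigvee_{i<m}T^{-i}\alpha$ has measure at most $e^{-m(a-\gamma)}$, and for which $T^ix\in\partial_r\alpha$ for at most $\kappa m$ indices $i<m$. By the Shannon--McMillan--Breiman and Birkhoff theorems, almost every point lies in $E_n$ for all large $n$.

Two points of $E_n$ at $d_n$-distance at most $r$ have names differing in at most $\kappa m$ places. Using a maximal separated subset of $E_n\cap\CCC_n$, we cover $E_n\cap\CCC_n$ by atoms of total measure at most
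\[
N_n(\CCC,r)\,e^{-m(a-2\gamma)}\le e^{-m(\gamma-o(1))}.
\]
This is summable in $n$. So for large $N$ there is a Borel set of measure greater than $7/8$ on which $(x,n)\notin\CCC$ for all $n\ge N$. Apply the same argument to the reversed flow and the collection $\{(f_nx,n):(x,n)\in\CCC\}$, and intersect the two sets.
\end{proof}

Write $\mathcal E_{x,t}=\frac1t\int_0^t\delta_{f_sx}\,ds$.

\begin{lemma}\label{core}
Let $\mu$ be ergodic with $h_\mu>\Hs$, and let $\eta>0$. There are an $\eta$-admissible decomposition and segments $(x_k,c_k)\in\GGG$ with $c_k\to\infty$, $h_\eta(c_k)/c_k\to0$ and $\mathcal E_{x_k,c_k}\to\mu$.
\end{lemma}

\begin{proof}
Choose the decomposition with $h([\PPP]\cup[\SSS])<h_\mu$, and apply Lemma \ref{short} to $[\PPP]\cup[\SSS]$. Take $t_k\to\infty$ with $h_\eta(t_k)/t_k\to0$. Since $\mu(B\cap f_{-t_k}B)>1/2$, the ergodic theorem gives $y_k\in B\cap f_{-t_k}B$ with $\mathcal E_{y_k,t_k}\to\mu$.

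If $p,s$ are the prefix and suffix lengths of $(y_k,t_k)$, then $(y_k,\lfloor p\rfloor)\in[\PPP]$ and $(f_{t_k-\lfloor s\rfloor}y_k,\lfloor s\rfloor)\in[\SSS]$. Hence $p,s<N$. The good part $(x_k,c_k)$ of $(y_k,t_k)$ therefore has $t_k-2N\le c_k\le t_k$, and it has the required properties.
\end{proof}

\subsection{Invariant sets of small entropy at a given scale}
Theorem \ref{A} follows from \S2.3 and the next proposition.

\begin{proposition}
Every ergodic measure $\mu$ with $h_\mu>\Hs$ is approximable.
\end{proposition}

\begin{proof}
Fix $\VVV,\eps,\gamma$, and a partition $\alpha$ of diameter less than $\eps$ with $\mu(\partial\alpha)=0$. Put
\[
\omega(p)=-p\log p-(1-p)\log(1-p)+p\log\#\alpha.
\]
Choose $\kappa\in(0,1/4)$ with $\omega(2\kappa)<\gamma/2$, and $r>0$ with $\mu(\partial_r\alpha)<\kappa$. As $\partial_r\alpha$ is closed, we may shrink $\VVV$ so that $\nu(\partial_r\alpha)<\kappa$ for $\nu\in\VVV$.

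Choose $g_1,\dots,g_l\in C(X,\RR)$ and $\delta>0$ such that $\VVV$ contains every invariant $\nu$ with $\max_i|\int g_i\,d\nu-\int g_i\,d\mu|\le2\delta$. Choose $\eta<r/2$ such that each $g_i$ varies by at most $\delta$ between points at distance at most $\eta$. Choose $b>0$ with $d(z,f_sz)\le\eta$ for all $z\in X$ and $|s|\le b$.

Let $(x,c)=(x_k,c_k)$ come from Lemma \ref{core}, with $k$ large, and put $\tau=h_\eta(c)$. Specification and compactness give $y\in X$ and times $0=t_0<t_1<\cdots$ with
\[
c\le t_{j+1}-t_j\le c+\tau,\qquad d_c(f_{t_j}y,x)\le\eta.
\]
Let $Y$ be the $\omega$-limit set of $y$, and let $\nu\in\MM(Y)$. A bound on the averages of a continuous function that holds uniformly over all long pieces of the forward orbit of $y$ passes to its $\nu$-integral. Therefore
\[
\Big|\int g_i\,d\nu-\int g_i\,d\mu\Big|\le\delta+\Big|\int g_i\,d\mathcal E_{x,c}-\int g_i\,d\mu\Big|+2\|g_i\|\frac\tau c\le2\delta,
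\]
and so $\nu\in\VVV$.

To estimate the entropy we use windows of length $n=\lfloor\sqrt c\rfloor$. Put $z_j=f_{jb}x$ for $0\le j\le c/b$, and
\[
W=\bigcup_j\{z:d_n(z,z_j)\le2\eta\}.
\]
Then $f_uy\in W$ whenever $u\in[t_i,t_i+c-n]$ for some $i$. Approximating the indicator of the closed set $W$ from above by continuous functions gives
\[
\nu(W)\ge\frac{c-n}{c+\tau}>1-\kappa.
\]
Let $\zeta$ be a partition into $X\setminus W$ and sets $W_j\subset\{z:d_n(z,z_j)\le2\eta\}$. If $z\in W_j$, $0\le i<n$ and $f_iz\notin\partial_r\alpha$, then $f_iz$ and $f_iz_j$ lie in the same atom of $\alpha$. So $\zeta$ predicts the atom of $f_iz$ with error probability at most $2\kappa$. Fano's inequality gives $H_\nu(f_{-i}\alpha\mid\zeta)\le\omega(2\kappa)$. Hence
\[
h^\eps(\nu)\le\frac1nH_\nu\Big(\bigvee_{i<n}f_{-i}\alpha\Big)\le\frac{\log(c/b+2)}{n}+\omega(2\kappa)<\gamma
\]
when $k$ is large. All these estimates are uniform in $\nu\in\MM(Y)$.
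\end{proof}

\section{Examples and applications}

\subsection{Proof of Theorem \ref{B}}
Let $Z\subset A^{\mathbb Z}$ be a uniquely ergodic subshift of entropy $H$ \cite{Gr}. Let $B\ni0$ be a finite alphabet disjoint from $A$, let $L\ge1$ be an integer, and put $\ell(n)=\lceil\beta n\rceil+L$. The \emph{code words} are the letters of $B$ and the words $u0^{\ell(|u|)}$, where $u$ is a nonempty word of $Z$. Call a finite concatenation of code words \emph{complete}. Let $\Sigma$ be the subshift whose words are the subwords of complete words, and let $X$ be its suspension with roof $1$. This flow is transitive.

Every suffix of a code word is complete. So every word $w$ of $\Sigma$ has the form $w'w''$, with $w'$ complete and $w''$ a possibly empty prefix of a code word. In particular $w0^{\ell(|w|)}$ is complete.

If $w$ is complete and $awb$ is a word of $\Sigma$ with $|a|,|b|\le K$, then $awb0^{\ell(2K)}$ is complete. Indeed, only the last run of $A$-letters in $awb$ can lack zeros. Either it has length at most $2K$, or it is at most $K$ letters longer than a run of $w$.

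To shadow a segment $((x,r),t)$ at scale $\eta$, it suffices to copy the word $x_0\cdots x_{\lfloor t\rfloor-1}$ together with $K=K(\eta)$ further letters of $x$ on each side. Padding with zeros and concatenating therefore gives specification with gap $\beta t+C_\eta$ for all segments. The gaps are bounded on the collection $\GGG$ of segments whose word is complete. The splitting $w=w'w''$ gives a decomposition with $p=0$, $g=|w'|$, and $\SSS$ the collection of segments whose word is a prefix of a code word. The number of such prefixes of length $n$ is $e^{n(H+o(1))}$, so $h([\PPP]\cup[\SSS])=H$.

For (1), take $\log\#B>H$. For (2), take $B=\{0\}$. The sum of $e^{-H|w|}$ over all code words is then at most
\[
e^{-H}+e^{-HL}\sum_{u}e^{-H(1+\beta)|u|},
\]
where $u$ ranges over the nonempty words of $Z$. This is less than $1$ for large $L$. So there are $O(e^{Hn})$ complete words of length $n$, and $h_{\rm top}=H$.

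In both cases, an ergodic measure on $\Sigma$ is either the measure on $Z$ or gives $\{x_0\in A\}$ mass at most $1/(1+\beta)$. Let $\ph(x,r)=6r(1-r)\mathbf 1_A(x_0)$. Every $\psi$ with $\|\psi-\ph\|<\beta/(2+2\beta)$ is then uniquely maximized by the suspension of the measure on $Z$. \qed

\subsection{Geodesic flows}
Write $M=\widetilde M/\Gamma$, and let $v^\pm,c^\pm\in\partial\widetilde M$ denote the endpoints of a vector or geodesic. Let $V_\xi(x)$ be the unit vector at $x$ pointing to $\xi$. Then $V_\xi=-\nabla b_\xi$, where the Busemann function $b_\xi$ is $C^2$ and convex. The distance between two geodesics is a convex function of time. We use the following standard facts; see \cite[Chapter III]{Ba95}, and also \cite[\S4]{CS} for the last two.
\begin{itemize}
\item[(G1)] $\Reg$ is open and dense, the vectors with dense forward orbit are dense, and $\Gamma$ acts minimally on $\partial\widetilde M$.
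\item[(G2)] If $w$ is regular, $\eta_k\to w^-$ and $\xi_k\to w^+$, then for large $k$ there are vectors $w_k\to w$ with $w_k^-=\eta_k$ and $w_k^+=\xi_k$.
\item[(G3)] If $w$ is regular and $\delta>0$, then $w$ has a neighborhood $E$ such that every sufficiently long orbit segment with both ends in $E$ is $\delta$-shadowed by a closed orbit, with a period within $\delta$ of its length.
\end{itemize}

Define
\[
\rho_\xi(x)=d\big(x,\{y\in\widetilde M:V_\xi(y)\in\Reg\}\big).
\]
The forward endpoints of regular vectors form a nonempty open invariant subset of $\partial\widetilde M$, so $\rho_\xi$ is finite by minimality. It is $1$-Lipschitz, and it is nonincreasing along rays to $\xi$. Setting $\rho(V_\xi(x))=\rho_\xi(x)$ defines an upper semicontinuous, hence bounded, function on $SM$. The set
\[
\TTT=\{\rho>0\}\subset\Sing
\]
of \emph{trapped} vectors is Borel and flow invariant.

\begin{proposition}\label{untrapped}
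Let $\mu$ be ergodic with $\mu(\TTT\cup-\TTT)=0$, and let $E_0\subset SM$ be open and nonempty. Then $\mu$ is a limit of measures on regular closed orbits that meet $E_0$.
\end{proposition}

\begin{proof}
Fix $w\in E_0\cap\Reg$ and a small $\delta>0$. Take $E$ from (G3), so small that its $\delta$-neighborhood lies in $E_0\cap\Reg$. Let $c$ be a lift of a geodesic whose initial vector $v$ is recurrent, generic for $\mu$, and outside $\TTT\cup-\TTT$. Put $x=c(0)$.

Since $-v\notin\TTT$, there is a regular geodesic $b_0$ with $b_0^-=c^-$ and $d(b_0(0),x)<\delta$. Take $z_k\to\dot b_0(0)$ with dense forward orbits in $SM$. By (G2) there are $w_k\to\dot b_0(0)$ with $w_k^-=c^-$ and $w_k^+=z_k^+$. By convexity the forward orbits of $w_k$ and $z_k$ are uniformly close for large $k$. So there is a geodesic $b$ with
\[
b^-=c^-,\qquad d(b(0),x)<\delta,\qquad \dot b(L)\in E\ \text{ for some }L>0.
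\]
In the same way, there is a geodesic $a$ with $a^+=c^+$, $d(a(0),x)<\delta$ and $\dot a(-L')\in E$ for some $L'>0$.

Take $T_k\to\infty$ and $\gamma_k\in\Gamma$ with $\gamma_k^{-1}\dot c(T_k)\to\dot c(0)$. Let $\sigma_k$ be the geodesic from $a(0)$ to $\gamma_kb(0)$, and let $S_k$ be the distance between these points. For large $k$ we have $|S_k-T_k|\le2\delta$, and $\sigma_k$ stays within $3\delta$ of $c$ on $[0,T_k]$.

We also have $\gamma_kb(0)\to c^+$ and $\gamma_k^{-1}a(0)\to c^-$. Therefore $\dot\sigma_k(0)\to\dot a(0)$ and $\gamma_k^{-1}\dot\sigma_k(S_k)\to\dot b(0)$. So for large $k$ the orbit segment $\dot\sigma_k|_{[-L',S_k+L]}$ has both ends in $E$, and (G3) closes it up. Since $L$ and $L'$ do not depend on $k$, letting $k\to\infty$ and then $\delta\to0$ gives the result.
\end{proof}

\subsection{Analytic metrics}
We use three facts about a compact real analytic Riemannian manifold. Its ring of analytic functions is Noetherian \cite{Fr}. Its analytic vector fields span every tangent space, by the Morrey--Grauert embedding theorem. Each of its semianalytic submanifolds has finite volume \cite{He}.

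\begin{proposition}\label{analytic}
If the metric is real analytic, then $\TTT=\emptyset$.
\end{proposition}

\begin{proof}
A \emph{plaque} is the projection to $SM$ of $V_\xi(U)$, where $U\subset\widetilde M$ is open and nonempty. The flow maps plaques to plaques. Suppose that $\Sing$ contains a plaque.

\smallskip\noindent\emph{Step 1: an invariant analytic set.}
For a plaque $\Pi\subset\Sing$, put $K=\bigcup_tg^t\Pi$. Let $I$ be the ideal of analytic functions on $SM$ vanishing on $K$, and let $Z$ be its zero set. Both $I$ and $Z$ are flow invariant.

We have $Z\ne SM$. To see this, identify the normal spaces along the geodesic $c$ of $z$ by parallel transport, and consider
\[
z\mapsto\det\int_{-T}^TR(\cdot,\dot c(t))\dot c(t)\,dt,
\]
the determinant being taken on $z^\perp$. This function is analytic and vanishes on $\Sing$. The integrand is semidefinite, so the function is nonzero at a given regular vector once $T$ is large.

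For $z\in Z$ and $f\in I$, let $J_f$ be the Jacobi field along the geodesic of $z$ with
\[
J_f(0)=\nabla^vf(z),\qquad J_f'(0)=-\nabla^hf(z),
\]
where $\nabla^v,\nabla^h$ are the vertical and horizontal gradients. It is perpendicular to the geodesic, because $f$ vanishes along the orbit of $z$. Identify tangent vectors to $SM$ with Jacobi fields $J$. Then $df_z(J)=\langle J_f,J'\rangle-\langle J_f',J\rangle$, and this Wronskian is constant in time. Hence the field attached to $f\circ g^t$ at $g^{-t}z$ is $J_f(\cdot-t)$.

Let $N_z=\{J_f:f\in I\}$, and let $B_z$ be the quadratic form $J\mapsto\langle J(0),J'(0)\rangle$ on $N_z$. Differentiating the identity $f\circ V_\xi=0$ on a plaque gives
\begin{equation}\label{stable}
J'(0)=-(\Hess b_\xi)J(0)\qquad(z\in K,\ J\in N_z).
\end{equation}
In particular $B_z\le0$ on $K$.

Choose $\Pi\subset\Sing$ and $z_0\in\Pi$ so that $(\dim N_{z_0},\operatorname{rank}B_{z_0})=(r,q)$ is lexicographically maximal. Shrink $\Pi$ around $z_0$ so that $r$ fixed elements of $I$ have independent differentials on $\Pi$. This enlarges $I$, but by maximality it does not change $N_{z_0}$. Now $\dim N_z=r$ and $\operatorname{rank}B_z\le q$ on $K$. The relevant minors are analytic functions vanishing on $K$, so they belong to $I$. Thus
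\begin{equation}\label{ranks}
\dim N_z\le r\quad\text{and}\quad\operatorname{rank}B_z\le q\qquad(z\in Z).
\end{equation}

\smallskip\noindent\emph{Step 2: the set $Z^\circ=\{z\in Z:\dim N_z=r\}$ is a submanifold of finite volume.}
If an analytic vector field $W$ satisfies $WI\subset I$, then its flow preserves $Z$, by Taylor expansion.

Let $z\in Z^\circ$, and choose $f_1,\dots,f_r\in I$ with independent differentials at $z$. For an analytic vector field $W$, define another one by
\[
\widehat Wf=\langle\nabla f_1\wedge\dots\wedge\nabla f_r\wedge\nabla f,\ \nabla f_1\wedge\dots\wedge\nabla f_r\wedge W\rangle.
\]
By \eqref{ranks}, $\widehat WI\subset I$. Near $z$, the field $\widehat W$ is a positive multiple of the projection of $W$ to $\bigcap_i\ker df_i$. So the flows of these fields sweep out a neighborhood of $z$ in $\{f_1=\dots=f_r=0\}$, and $Z$ coincides with this submanifold near $z$. Since $I$ is finitely generated, $Z^\circ$ is semianalytic. It therefore has finite volume, and it is flow invariant.

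\smallskip\noindent\emph{Step 3: $q=0$.}
Let $Z^-$ be the interior in $Z^\circ$ of $\{z:B_z\le0\}$. The form $B_{z_0}$ has $q$ negative eigenvalues, so \eqref{ranks} and continuity give $z_0\in Z^-$. Nonpositive curvature gives
\[
\tfrac d{dt}\langle J,J'\rangle=|J'|^2-\langle R(J,\dot c)\dot c,J\rangle\ge0.
\]
Hence $g^{-1}Z^-\subset Z^-$. Moreover, $J(0)\ne0$ whenever $z\in Z^-$ and $0\ne J\in N_z$. Otherwise $\langle J,J'\rangle$ would be positive at small positive times, while $g^tz\in Z^-$ for small $t$.

Define a measure on $Z^-$ by
\[
m=\frac{|J_{f_1}(0)\wedge\dots\wedge J_{f_r}(0)|}{|\nabla f_1\wedge\dots\wedge\nabla f_r|}\,\operatorname{vol}_{Z^\circ},
\]
where at each point $J_{f_1},\dots,J_{f_r}$ is any basis of $N_z$, and we use the Sasaki metric. The density is independent of the basis and lies in $(0,1]$. So $m(Z^-)<\infty$.

The volume element $\operatorname{vol}_{Z^\circ}/|\nabla f_1\wedge\dots\wedge\nabla f_r|$ is the Liouville volume divided by $df_1\wedge\dots\wedge df_r$. The flow preserves the Liouville volume, so $g^{-1}$ carries this element to the one defined by the functions $f_i\circ g^1$. By Step 1, the Jacobian of $g^{-1}$ with respect to $m$ is therefore
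\[
\frac{|J_{f_1}(-1)\wedge\dots\wedge J_{f_r}(-1)|}{|J_{f_1}(0)\wedge\dots\wedge J_{f_r}(0)|}.
\]
For $z\in Z^-$ and $J\in N_z$ we have $|J(-1)|\ge|J(0)|$, with strict inequality if $B_z(J)<0$. So the Jacobian is at least $1$, and it exceeds $1$ on the open set where $B_z\ne0$. Since $m(g^{-1}Z^-)\le m(Z^-)<\infty$, that open set is empty. Thus $q=0$.

\smallskip\noindent\emph{Step 4: holonomy.}
Since $q=0$ and $\Hess b_\xi\ge0$, equation \eqref{stable} gives $\nabla^hf=0$ on $K$ for all $f\in I$. Thus $A^hI\subset I$ for the horizontal lift $A^h$ of every analytic vector field $A$ on $M$.

Let $z(t)$ be a parallel unit field along a geodesic, with $z(0)\in Z$. Locally the velocity of the geodesic is $\sum a_i(t)A_i$, with analytic coefficients $a_i$ and analytic fields $A_i$. For $f\in I$, all derivatives of $f(z(t))$ therefore vanish at $t=0$, and so $z(t)\in Z$ for all $t$. Since $Z$ is closed, approximation by broken geodesics shows that $Z$ is invariant under all parallel transports.

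As $\emptyset\ne Z\ne SM$, the holonomy group of $\widetilde M$ is not transitive on the unit sphere. By the de Rham and Berger--Simons theorems \cite{Si}, $\widetilde M$ is a Riemannian product or a symmetric space of rank at least two. In either case every geodesic is singular, a contradiction.
\end{proof}

\subsection{Dimension three}
Smooth metrics can have trapped vectors. In dimension three, the two edges of a trapped strip prevent nearby orbits from drifting across it, and this yields closed geodesics.

\begin{proposition}\label{three}
If $\dim M=3$, every ergodic measure $\mu$ with $h_\mu>0$ and $\mu(\TTT)=1$ is a limit of periodic measures.
\end{proposition}

\begin{proof}
\emph{Step 1: the strip.}
Along a geodesic of rank three, Jacobi fields grow at most linearly. By Ruelle's inequality, an ergodic measure of positive entropy is therefore carried by vectors of rank at most two. So $\mu$-almost every vector has rank two.

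On orthonormal pairs $(w,Y)$, let $\hat g^t$ be parallel transport along the geodesic of $w$, and let $\Theta_s$ be parallel transport along the geodesic of $Y$. Let $\hat\mu$ be an ergodic lift of $\mu$ to the pairs for which $Y$ generates a parallel Jacobi field. For such a pair with $w$ of rank two, the geodesics parallel to that of $w$ fill a flat strip $C\times\RR$. Here $C\ni0$ is a closed interval, and the geodesic at level $s\in C$ is given by $\Theta_s(w,Y)$.

By ergodicity, $C$ is almost everywhere constant. For $s\in C$, the homeomorphism $\Theta_s$ commutes with $\hat g^t$ almost everywhere. The flow $\hat g^t$ is isometric on fibers over $SM$, so the projection of $(\Theta_s)_*\hat\mu$ is ergodic with entropy $h_\mu$. It is thus carried by vectors of rank two. Being monotone along orbits, $\rho$ is constant along almost every orbit of this measure.

Fix a lift $\hat v$ to $\widetilde M$ of a typical pair. In particular we take the pair to be recurrent, in the support of $\hat\mu$, and generic in negative time. Let $c_s$ be its parallel geodesics, and put $c=c_0$, $x=c(0)$ and $\xi=c^+$. Using countably many values of $s$ and the Lipschitz property, we may assume that $r(s):=\rho_\xi(c_s(t))$ is independent of $t$ for all $s\in C$. We may also assume that $c_s$ has rank two at the endpoints of $C$. Note that $r(0)>0$.

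The function $r$ vanishes at each endpoint $s$ of $C$. Otherwise $V_\xi(y)$ has rank exactly two for all $y$ near $c_s(0)$, and the parallel Jacobi fields define a continuous unit field $Y(y)\perp V_\xi(y)$. Its length is preserved by the derivative of the flow of $V_\xi$ at all times. So the geodesics through an integral curve of $Y$ are parallel to $c_s$. They extend the strip to both sides of $c_s$, a contradiction.

Every ray $y(t)$ to $\xi$ satisfies $d(y(t),c_s(t+a))\to0$ for some $s\in C$ and $a\in\RR$. Indeed, take $T_k\to\infty$ and $\gamma_k\in\Gamma$ with $\gamma_k\hat g^{T_k}\hat v\to\hat v$. A subsequence of $\gamma_ky(T_k+\cdot)$ converges to a parallel geodesic $c_s(a+\cdot)$, and so does $\gamma_kc_s(T_k+a+\cdot)$. The claim follows because the distance between asymptotic rays is nonincreasing.

Put $Q(y(0))=s$. Then $Q:\widetilde M\to C$ is $1$-Lipschitz and constant along geodesics to $\xi$, and
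\begin{equation}\label{Q}
Q(c_s(t))=s,\qquad\rho_\xi(y)\ge r(Q(y)).
\end{equation}
Applying \eqref{Q} to the points $y$ with $V_\xi(y)$ regular shows that $r(s)=d(s,r^{-1}(0))$. Since $r$ is bounded and vanishes at the endpoints of $C$, there are $s_-<0<s_+$ in $C$ with
\begin{equation}\label{tent}
r(s)=\min\{s-s_-,s_+-s\}\qquad(s_-\le s\le s_+).
\end{equation}
From now on $s$ ranges over $[s_-,s_+]$, and $L=s_+-s_-$.

\smallskip\noindent\emph{Step 2: choice of constants.}
Fix $0<\eps<\min\{-s_-,s_+\}/50$. For $\gamma\in\Gamma$ put $Q_\gamma=Q\circ\gamma^{-1}$, and let $D_\gamma(y)$ be the distance from $x$ to the ray from $y$ to $\gamma\xi$. Both functions are $1$-Lipschitz. Given a small $\theta>0$, call $\gamma$ \emph{adapted} if
\[
\angle_{c_s(0)}(\xi,\gamma\xi)\le\theta\quad\text{and}\quad|Q_\gamma(c_s(0))-s|\le2\eps\qquad\text{for all }s.
\]
If $t_*$ is large and $\theta$ is small, then for adapted $\gamma$ and $t\ge t_*$,
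\begin{equation}\label{level}
d(y,c(-t))\le20\eps\ \text{ and }\ D_\gamma(y)\le20\eps\quad\Longrightarrow\quad D_\gamma(y)\le|Q_\gamma(y)|+4\eps.
\end{equation}
Indeed, as $t\to\infty$ and $\theta\to0$, such rays accumulate only on geodesics parallel to $c$. So the point of the ray nearest to $x$ is within $\eps$ of some $c_s(0)$. This gives $D_\gamma(y)\le|s|+\eps$ and $|s|\le|Q_\gamma(y)|+3\eps$. Shrink $\theta$ so that also $D_\gamma(c(-t))\le\eps$ for $0\le t\le t_*$.

By upper semicontinuity, there is a neighborhood $U$ of the projection of $\hat v$ with the following property, after shrinking $\theta$ again. If $\hat w\in U$, then $\rho<\eps$ at every unit vector making an angle at most $\theta$ with the first vector of $\Theta_{s_\pm}\hat w$.

Call $t\ge0$ \emph{good} if $\hat g^{-t}\hat v$ projects into $U$. Birkhoff averages of a bump function supported in $U$ converge to a positive limit. So there are good times $0=t_0<t_1<\cdots$ tending to infinity with $t_{i+1}/t_i\to1$. Shrink $\theta$ a last time so that
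\begin{equation}\label{times}
(t_{i+1}-t_i)\min\{\theta,3L/t_i\}\le\eps\qquad(i\ge0).
\end{equation}

\smallskip\noindent\emph{Step 3: there is no drift.}
We claim that for adapted $\gamma$,
\begin{equation}\label{drift}
D_\gamma(c(-t))\le7\eps\ \text{ for all }t\ge0,\qquad|Q_\gamma(c_s(-t))-s|\le\eps\ \text{ for good }t.
\end{equation}
Let $\alpha_s(t)$ be the angle at $c_s(-t)$ between $\xi$ and $\gamma\xi$. By convexity of $b_{\gamma\xi}$ it is nonincreasing in $t$, so it is at most $\theta$. The function $t\mapsto Q_\gamma(c_s(-t))$ has speed at most $\sin\alpha_s(t)$, because $Q_\gamma$ is $1$-Lipschitz and constant along $V_{\gamma\xi}$. If $D_\gamma(c(-t))\le7\eps$, the ray from $c_s(-t)$ to $\gamma\xi$ passes within $3L$ of $c_s(0)$. Comparison with the Euclidean plane then gives
\begin{equation}\label{angle}
\sin\alpha_s(t)\le3L/t.
\end{equation}

Suppose inductively that $D_\gamma(c(-t_i))\le7\eps$ and $|Q_\gamma(c_s(-t_i))-s|\le2\eps$ for all $s$. This holds for $i=0$. By \eqref{times} and \eqref{angle},
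\[
|Q_\gamma(c_s(-t))-s|\le3\eps\qquad(t_i\le t\le t_{i+1}).
\]
By \eqref{level}, the continuous function $D_\gamma(c(-t))$ takes no value in $(7\eps,20\eps]$ on this interval. So it stays at most $7\eps$.

If $t$ in this interval is good, then \eqref{Q} and the choice of $U$ give
\[
r\big(Q_\gamma(c_{s_\pm}(-t))\big)\le\rho_{\gamma\xi}(c_{s_\pm}(-t))<\eps.
\]
Together with \eqref{tent} and the bound $3\eps$ above, this forces
\[
Q_\gamma(c_{s_-}(-t))\le s_-+\eps,\qquad Q_\gamma(c_{s_+}(-t))\ge s_+-\eps.
\]
Since $Q_\gamma$ is $1$-Lipschitz, we get $|Q_\gamma(c_s(-t))-s|\le\eps$ for every $s$. This completes the induction and proves \eqref{drift}.

\smallskip\noindent\emph{Step 4: closing.}
Take a large good time $T\ge t_*$ and $\tau\in\Gamma$ such that $\tau\hat g^{-T}\hat v$ is very close to $\hat v$. In particular, $d(\tau c_s(-T),c_s(0))\le\eps$ for all $s$.

If $\gamma$ is adapted, so is $\tau\gamma$. The condition on $Q_{\tau\gamma}$ follows from \eqref{drift}. The angle condition follows from \eqref{angle} at time $T$, uniformly in $\gamma$, provided that $T$ is large enough and the return is close enough. The identity is adapted, so $\tau^N$ is adapted for all $N\ge0$.

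Consider the ray from $\tau^{-N}x$ to $\xi$. Along it we have $|Q|=|Q_{\tau^N}(x)|\le2\eps$. Suppose that it contains a point $y$ within $6\eps$ of $\tau^{-j-1}x$, where $0\le j<N$. Then $d(\tau^jy,c(-T))\le7\eps$, so $D_{\tau^j}(\tau^jy)\le14\eps$ by \eqref{drift}. Now \eqref{level} improves this to $6\eps$. By induction, the ray passes within $6\eps$ of $\tau^{-j}x$ for all $0\le j\le N$.

Translating and taking a limit, we obtain a geodesic line passing within $6\eps$ of every $\tau^jx$, $j\in\mathbb Z$. All such lines are parallel to the axes of $\tau$. They form a nonempty compact convex $\tau$-invariant subset of the cross-section of the parallel set. Its circumcenter is an axis of $\tau$, which passes within $6\eps$ of $x$ and within $7\eps$ of $c(-T)$. By convexity, the corresponding closed geodesic $O(\eps)$-shadows $c|_{[-T,0]}$, with period $T+O(\eps)$. Let $T\to\infty$ and then $\eps\to0$.
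\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $H_\TTT$ be the supremum of $h_\mu$ over the ergodic measures with $\mu(\TTT)=1$, and put $H_\TTT=0$ if there are none. The flip $v\mapsto-v$ preserves entropy. So Propositions \ref{untrapped} and \ref{crit} show that, for every smooth rank one metric,
\[
\RRR_0\cup\Int\RRR_{H_\TTT}\ \text{ is a dense }G_\delta,\qquad\text{where }H_\TTT\le h_{\rm top}(\Sing).
\]

Under either hypothesis of (1) we have $\TTT=\emptyset$. This is Proposition \ref{analytic} in the analytic case. In the other case it holds because a plaque projects onto an open subset of $M$. So Proposition \ref{untrapped} applies to every ergodic measure, and $\RRR_0$ is a dense $G_\delta$. For each nonempty open $E_0\subset SM$, the open set $O(\{\nu:\nu(E_0)>0\})$ is dense, by Proposition \ref{untrapped} and Lemma \ref{lock}. Intersecting over a countable base gives full support.

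For (2), let $\mu$ be ergodic with $h_\mu>0$. In dimension two, Ruelle's inequality gives $\mu(\Sing)=0$, so Proposition \ref{untrapped} applies. In dimension three, either Proposition \ref{untrapped} applies, or Proposition \ref{three} applies to $\mu$ or to its flip. Hence $\mu$ is a limit of periodic measures, and Proposition \ref{crit} with $H=0$ shows that $\RRR_0$ is a dense $G_\delta$.

In both parts, uniqueness of the maximizing measure is generic by \S2.3. \qed

\end{document}
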